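\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of scattering with inverse-square potential]
{A short proof of scattering for the defocusing nonlinear
Schr\"odinger equation with inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zheng on global
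existence and $H^1$ scattering for the defocusing intercritical
nonlinear Schr\"odinger equation with potential $a|x|^{-2}$. One
argument covers all dimensions $n\geq3$ and all $a>-(n-2)^2/4$, so it
also removes the further restrictions on $a$ in that theorem. The
only dispersive input is the non-endpoint Strichartz estimate for
$L^2$ data. A Morawetz inequality with a single convex weight gives
scattering in $L^2$, and conservation of energy turns this into
scattering in $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the large-time behavior of solutions of
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu-P_au=|u|^{p-1}u,\qquad (t,x)\in\R\times\R^n,\\
u(0)=u_0\in H^1(\R^n).
\end{cases}
\end{equation}
Here $n\geq3$, $a>-\la_n$ with $\la_n=(n-2)^2/4$, and $P_a$ is the
Friedrichs extension of $-\Delta+a|x|^{-2}$. The power lies in the
intercritical range $1+\frac4n<p<1+\frac4{n-2}$.

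Because the potential scales like the Laplacian, it is not a small
perturbation at any frequency. Burq, Planchon, Stalker and
Tahvildar-Zadeh \cite{BPST} showed that $e^{-itP_a}$ nevertheless
obeys the usual Strichartz estimates. Derivatives are more
troublesome. The flow commutes with $P_a^{1/2}$, the chain rule holds
for $\nabla$, and the two are comparable in $L^r$ only for a range of
$r$ that depends on $a$; see \cite{KMVZZ}.

For $a=0$, scattering in $H^1$ is due to Ginibre and Velo \cite{GV}.
Shorter proofs \cite{TVZ,V} rest on the interaction Morawetz
inequality of Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT}. Zhang and Zheng \cite{ZZ} carried this method over to
\eqref{NLS}. Their theorem gives global solutions for
$a>-\frac{4p}{(p+1)^2}\la_n$, and scattering when
\begin{equation}\label{ZZrange}
a\geq0\quad(n=3),\qquad\qquad
a\geq\tfrac4{(p+1)^2}-\la_n\quad(n\geq4).
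\end{equation}
They compare $P_a^{1/2}$ with $\nabla$ in $L^r$ by means of Riesz
transform and heat kernel bounds, and then estimate the
differentiated equation in several cases according to $n$, $p$ and
$a$. Lu, Miao and Murphy \cite{LMM} combined the comparison of Sobolev
norms with concentration compactness. For $3\leq n\leq6$ they obtained
scattering when $a>-\la_n+(\frac{n-2}2-\frac1{p-1})^2$, and for all
$a>-\la_n$ when $n=3$ and $p\leq3$. Global existence for all
$a>-\la_n$ is known from the energy method of Okazawa, Suzuki and
Yokota \cite{OSY}. Two recent papers avoid differentiated Strichartz
estimates in neighboring problems. Liu \cite{Liu} treats the
mass-critical equation by concentration compactness and time
increments, and Fanelli, Georgiev, Lucente and Visciglia \cite{FGLV}
treat the Aharonov--Bohm equation with weighted data by the lens
transform.

Our proof has two ingredients. The first is a Morawetz inequality for
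$u(t,x)u(t,y)$, in the tensor product form of \cite{CGT}, with the
weight
\begin{equation}\label{weight}
h(x,y)=\jp{x-y}+\jp{x+y}+K\sqrt{1+|x|^2+|y|^2}.
\end{equation}
With the usual weight $|x-y|$, the potential leaves an error of size
$|x|^{-3}|u|^2$, which \cite{ZZ} controls by a second Morawetz
estimate for $a>\frac14-\la_n$. The term $\jp{x+y}$ makes $\nabla_xh$
vanish at $x=0$. This weakens the singularity to $|x|^{-2}$, and the
last term of \eqref{weight} then absorbs the error by a Hardy
inequality. The symmetrized weight, and the use of a radial multiplier
in the doubled variables to control its error, are borrowed from the
work of Planchon and Vega \cite{PV} on planar obstacles; see also
\cite{AS}. We pass from this inequality to a Lebesgue norm by
localizing to unit cubes, as in \cite{V,TV}.

The second ingredient replaces all estimates on the differentiated
equation. The Morawetz bound shows that the flow is Lipschitz in $L^2$
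on bounded subsets of $H^1$, uniformly in time. In particular $u$
scatters in $L^2$ to some $u_+$. Convergence in $H^1$ can fail only if
$u_+$ carries less energy than $u$. We exclude this by solving
\eqref{NLS} backward from $e^{-iTP_a}u_+$ at a large time $T$, as one
does when constructing wave operators, and using lower semicontinuity
of the energy at time zero. An upgrade from $L^2$ to $H^1$ through
convergence of norms also occurs in the work of Burq, Georgiev,
Tzvetkov and Visciglia \cite{BGTV}, who derive that convergence from
the pseudoconformal law for weighted data.

The result is as follows.

\begin{theorem}\label{thm}
Let $n\geq3$, $1+\frac4n<p<1+\frac4{n-2}$ and $a>-\la_n$. For every
$u_0\in H^1(\R^n)$, the problem \eqref{NLS} has a unique global
solution $u\in C(\R;H^1(\R^n))$, and there are unique
$u_\pm\in H^1(\R^n)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-itP_a}u_\pm\|_{H^1}=0.
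\]
\end{theorem}

\begin{remark}
Since $4p<(p+1)^2$, this contains both assertions of
\cite[Theorem 1.1]{ZZ}. The linear flow of \eqref{NLS} is
$e^{-itP_a}$; it is written $e^{itP_a}$ in \cite{ZZ}. Uniqueness holds
on every time interval and needs no auxiliary Strichartz norm. As far
as we know, scattering for the full range of $n$, $p$ and $a$ is new.
\end{remark}

\begin{remark}
Apart from textbook functional analysis, we quote only the linear
Strichartz estimate (Proposition \ref{strichartz}) and the solvability
of a Schr\"odinger equation whose nonlinearity is globally Lipschitz
on $L^2$. We use no heat kernels, Riesz transforms, $L^r$ equivalence
of Sobolev norms or profile decompositions, and the proof does not
split into cases.
\end{remark}

The mass and energy associated with \eqref{NLS} are
\[
M(f)=\|f\|_2^2,\qquad
E(f)=\tfrac12Q(f)+\tfrac1{p+1}\|f\|_{p+1}^{p+1},
\]
where $Q(f)=\int_{\R^n}\big(|\nabla f|^2+a|x|^{-2}|f|^2\big)\,dx$.
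Their conservation will be proved along with the theorem.

Section 2 fixes notation, recalls the Strichartz estimates and proves
a Hardy inequality in two variables. The Morawetz estimate is in
Section 3 and the $L^2$ stability estimate is in Section 4. Section 5
combines them to prove Theorem \ref{thm}.

\section{Preliminaries}

This section collects the linear facts that we need. The hypotheses
of Theorem \ref{thm} on $n,p,a$ are in force from now on.

\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on
$n,p,a$. Any further dependence is displayed, as in $C(R)$. We put
$\|\cdot\|_r=\|\cdot\|_{L^r}$, $2^*=\frac{2n}{n-2}$,
$\jp\xi=(1+|\xi|^2)^{1/2}$ and $F(u)=|u|^{p-1}u$. Since $2<p+1<2^*$,
we have $H^1\subset L^{p+1}$ and $L^{(p+1)/p}\subset H^{-1}$.

Set $\mu=\la_n+\min\{a,0\}>0$. Hardy's inequality
$\la_n\||x|^{-1}f\|_2^2\leq\|\nabla f\|_2^2$ gives
\begin{equation}\label{form}
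\tfrac\mu{\la_n}\|\nabla f\|_2^2\leq Q(f)\lesssim\|\nabla f\|_2^2.
\end{equation}
Thus $P_a$ has form domain $H^1$ and maps $H^1$ boundedly to $H^{-1}$.
The group $e^{-itP_a}$ acts on $H^1$, $L^2$ and $H^{-1}$, and
preserves $M$ and $Q$. The energy $E$ is convex and continuous on
$H^1$, hence weakly lower semicontinuous.

\begin{definition}
A \emph{solution} on an interval $I$ is a function $u\in C(I;L^2)$,
bounded in $H^1$ on compact subintervals, which satisfies
$i\partial_tu=P_au+F(u)$ as an $H^{-1}$-valued distribution.
Equivalently, for $t_0,t\in I$,
\begin{equation}\label{duhamel}
e^{itP_a}u(t)=e^{it_0P_a}u(t_0)
-i\int_{t_0}^te^{i\tau P_a}F(u(\tau))\,d\tau\quad\text{in }H^{-1}.
\end{equation}
\end{definition}

Every solution is weakly continuous in $H^1$ and, by interpolation,
continuous in $L^r$ for $2\leq r<2^*$.

\subsection{Strichartz estimates}
Call $(q,r)$ \emph{admissible} if $2<q<\infty$ and
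$\frac2q+\frac nr=\frac n2$. Each $r\in(2,2^*)$ belongs to exactly one
such pair. We have no need for the endpoint $q=2$.

\begin{proposition}[{\cite[Theorem 3]{BPST}}]\label{strichartz}
If $a>-\la_n$ and $(q,r)$ is admissible, then
\begin{equation}\label{hom}
\|e^{-itP_a}f\|_{L^q_tL^r_x(\R\times\R^n)}\leq C(q)\|f\|_2.
\end{equation}
\end{proposition}

By duality, for every interval $I$,
\begin{equation}\label{dual}
\Big\|\int_Ie^{i\tau P_a}G(\tau)\,d\tau\Big\|_2
\leq C(q)\|G\|_{L^{q'}_tL^{r'}_x(I)}.
\end{equation}
Since $q'<q$, the Christ--Kiselev lemma \cite{CK} applies, and the
Duhamel solution of $i\partial_tw=P_aw+G$ satisfies
\begin{equation}\label{inhom}
\|w\|_{L^\infty_tL^2_x(I)}+\|w\|_{L^q_tL^r_x(I)}
\leq C(q)\big(\|w(t_0)\|_2+\|G\|_{L^{q'}_tL^{r'}_x(I)}\big),
\quad t_0\in I.
\end{equation}

\subsection{A Hardy inequality in two variables}
In $\R^d$ one has
$\Delta\jp\xi^s=s(s+d-2)\jp\xi^{s-2}-s(s-2)\jp\xi^{s-4}$. Applying
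this with $s=1,-1,-3$ gives
\begin{equation}\label{bilap}
-\Delta^2\jp\xi=\frac{(d-1)(d-3)}{\jp\xi^3}+\frac{6(d-3)}{\jp\xi^5}
+\frac{15}{\jp\xi^7}.
\end{equation}
For $z=(x,y)\in\R^n\times\R^n$ write
\[
m=\jp z,\qquad\omega=|x|^{-2}+|y|^{-2}.
\]
If $h$ is a smooth real function on $\R^{2n}$ whose derivatives of
positive order are bounded, and $U\in H^1(\R^{2n})$, let
\[
D_h(U)=\int_{\R^{2n}}\Big(4(\nabla^2h\,\nabla U)\cdot\nabla\bar U
-(\Delta^2h)|U|^2\Big)\,dz.
\]

\begin{lemma}\label{hardy}
For every $U\in H^1(\R^{2n})$,
\[
D_m(U)\geq4\la_n\int_{\R^{2n}}\frac\omega m|U|^2\,dz.
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $H^1(\R^{2n})$, by Hardy's inequality in
$x$ and in $y$, so we may take $U\in C_c^\infty$. Put
\[
B=\nabla^2m=\frac Im-\frac{z\otimes z}{m^3}\geq0,\qquad
b=\frac{n-2}2\Big(\frac x{|x|^2},\frac y{|y|^2}\Big).
\]
As $n\geq3$, the field $b$ is in $L^2_{\rm loc}\cap W^{1,1}_{\rm loc}$.
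Expanding $\int B(\nabla U+bU)\cdot\overline{(\nabla U+bU)}\geq0$ and
integrating the cross term by parts, we find
\begin{equation}\label{square}
\int(B\nabla U)\cdot\nabla\bar U
\geq\int\big(\dv(Bb)-Bb\cdot b\big)|U|^2.
\end{equation}
Now $z\cdot b=n-2$, $|b|^2=\la_n\omega$ and $\dv b=2\la_n\omega$.
Hence $Bb=b/m-(n-2)z/m^3$ and
\[
\dv(Bb)=\frac{2\la_n\omega}m-\frac{(n-2)(2n-2)}{m^3}
-\frac{3(n-2)}{m^5},\qquad
Bb\cdot b=\frac{\la_n\omega}m-\frac{(n-2)^2}{m^3}.
\]
Together with \eqref{bilap} for $d=2n$, this gives
\[
4\big(\dv(Bb)-Bb\cdot b\big)-\Delta^2m
=\frac{4\la_n\omega}m+\frac3{m^3}+\frac6{m^5}+\frac{15}{m^7}.
\]
The lemma now follows from \eqref{square}.
\end{proof}

\section{Morawetz estimates}

We prove the Morawetz estimate for a truncated equation, whose
solutions are regular enough for the computation. The same truncation
will produce the solution of \eqref{NLS} in Section 5. For $k\geq1$
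and $s\geq0$ let
\[
V_k(x)=a\min\{|x|^{-2},k^2\},\qquad
g_k(s)=\min\{s,k^2\}^{\frac{p-1}2},\qquad
G_k(s)=\int_0^sg_k,
\]
and consider
\begin{equation}\label{trunc}
i\partial_tv=-\Delta v+V_kv+g_k(|v|^2)v,\qquad v(0)=\phi\in H^2(\R^n).
\end{equation}
The map $v\mapsto V_kv+g_k(|v|^2)v$ is globally Lipschitz on $L^2$.
By the basic existence theorem for such equations
\cite[Theorem 3.3.1]{Caz}, \eqref{trunc} has a unique solution
$v\in C(\R;H^2)\cap C^1(\R;L^2)$, and this solution conserves $M$ and
\[
E_k(v)=\frac12\int_{\R^n}\big(|\nabla v|^2+V_k|v|^2+G_k(|v|^2)\big)\,dx.
\]
Hardy's and Sobolev's inequalities give
$\|\nabla f\|_2^2\lesssim E_k(f)\lesssim\|f\|_{H^1}^2+\|f\|_{H^1}^{p+1}$,
uniformly in $k$. Therefore
\begin{equation}\label{H1}
\|\phi\|_{H^1}\leq R\quad\Longrightarrow\quad
\sup_t\|v(t)\|_{H^1}\leq C(R).
\end{equation}

\begin{proposition}[Morawetz estimate]\label{morawetz}
If $v$ solves \eqref{trunc} and $\|\phi\|_{H^1}\leq R$, then
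\begin{equation}\label{inter}
\int_\R\iint_{\R^{2n}}\frac{|v(t,x)|^2|v(t,y)|^2}{\jp{x-y}^7}
\,dx\,dy\,dt\leq C(R),
\end{equation}
and consequently
\begin{equation}\label{decay}
\int_\R\|v(t)\|_{2+4/n}^{2n+4}\,dt\leq C(R).
\end{equation}
The constants do not depend on $k$.
\end{proposition}

\begin{proof}
Let $\rho=|v|^2$ and $U(t,z)=v(t,x)v(t,y)$. Then $U$ belongs to
$C(\R;H^2(\R^{2n}))\cap C^1(\R;L^2(\R^{2n}))$ and
\[
i\partial_tU=(-\Delta+W+N)U,
\]
where $W=V_k(x)+V_k(y)$ and $N=g_k(\rho(x))+g_k(\rho(y))$ are real and
bounded. We use the convex weight \eqref{weight}, that is,
\[
h=h_0+Km,\qquad h_0=\jp{x-y}+\jp{x+y},\qquad K=4|a|/\mu.
\]
The operator $\Gamma=2\nabla h\cdot\nabla+\Delta h$ is skew-symmetric
on $H^1(\R^{2n})$. Define $\mathcal A(t)=\Im\int\bar U\,\Gamma U\,dz$.
Since $\nabla h$ and $\Delta h$ are bounded, \eqref{H1} gives
$|\mathcal A(t)|\leq C(R)$. Skew-symmetry gives
\[
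\mathcal A(t')-\mathcal A(t)
=\Im\int\overline{(U(t')-U(t))}\;\Gamma\big(U(t')+U(t)\big)\,dz,
\]
so $\mathcal A$ is $C^1$ with
$\mathcal A'=2\Re\int\overline{(-\Delta+W+N)U}\;\Gamma U\,dz$.
Integration by parts shows that
$2\Re\int(-\Delta\bar U)\Gamma U=D_h(U)$ for $U\in H^2$. Also
$\Re(\bar U\,\Gamma U)=\dv(|U|^2\nabla h)$, and $W$ is Lipschitz. Thus
\begin{equation}\label{identity}
\mathcal A'=D_h(U)-2\int\nabla h\cdot\nabla W\,|U|^2\,dz
+2\int N\dv\big(|U|^2\nabla h\big)\,dz.
\end{equation}

\emph{The nonlinear term.} Consider the part $g_k(\rho(x))$ of $N$.
The divergence in $y$ integrates to zero against it. Since
$g_k(\rho)\nabla\rho=\nabla G_k(\rho)$, the divergence in $x$
contributes
\[
2\iint\big(\rho g_k(\rho)-G_k(\rho)\big)(x)\,\rho(y)\,\Delta_xh\,dx\,dy.
\]
This is nonnegative because $g_k$ is nondecreasing and $h$ is convex.
The part $g_k(\rho(y))$ is symmetric.

\emph{The kinetic term.} On functions of $x-y$ or of $x+y$, the
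Laplacian of $\R^{2n}$ acts as twice that of $\R^n$. Hence
\eqref{bilap} with $d=n\geq3$ gives $-\Delta^2h_0\geq60\jp{x-y}^{-7}$.
By the convexity of $h_0$ and Lemma \ref{hardy},
\begin{equation}\label{kinetic}
D_h(U)\geq60\int\frac{|U|^2}{\jp{x-y}^7}\,dz
+4K\la_n\int\frac\omega m|U|^2\,dz.
\end{equation}

\emph{The potential term.} Let $\xi=(1,y+x)$ and $\eta=(1,y-x)$ in
$\R^{n+1}$. Then $\nabla_xh_0$ consists of the last $n$ components of
$\xi/|\xi|-\eta/|\eta|$, and $|\xi|^2+|\eta|^2=2m^2$. Therefore
\[
|\nabla_xh_0|\leq\Big|\frac\xi{|\xi|}-\frac\eta{|\eta|}\Big|
\leq\frac{2|\xi-\eta|}{\max\{|\xi|,|\eta|\}}\leq\frac{4|x|}m.
\]
Likewise $|\nabla_yh_0|\leq4|y|/m$. Since
$\nabla V_k(x)=-2a\,x|x|^{-4}\mathbf 1_{\{|x|>1/k\}}$ and
$\nabla m=z/m$, we obtain
\begin{equation}\label{potential}
-2\nabla h\cdot\nabla W\geq\big(-16|a|+4K\min\{a,0\}\big)\frac\omega m
=-4K\la_n\frac\omega m,
\end{equation}
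where the equality is our choice of $K$.

The terms containing $\omega$ in \eqref{kinetic} and \eqref{potential}
cancel, and \eqref{identity} becomes
\[
\mathcal A'(t)\geq60\int\jp{x-y}^{-7}|U(t,z)|^2\,dz.
\]
Integrating in time proves \eqref{inter}.

To deduce \eqref{decay}, tile $\R^n$ by unit cubes $\mathcal C$. The
H\"older and Sobolev inequalities on each cube give
\[
\|f\|_{2+4/n}^{2+4/n}
\leq\sum_{\mathcal C}\|f\|_{L^2(\mathcal C)}^{4/n}
\|f\|_{L^{2^*}(\mathcal C)}^2
\lesssim\|f\|_{H^1}^2\sup_{\mathcal C}\|f\|_{L^2(\mathcal C)}^{4/n}.
\]
Raise this to the power $n$ and note that $\jp{x-y}\lesssim1$ on
$\mathcal C\times\mathcal C$. The result is
\[
\|f\|_{2+4/n}^{2n+4}\lesssim\|f\|_{H^1}^{2n}
\iint\frac{|f(x)|^2|f(y)|^2}{\jp{x-y}^7}\,dx\,dy,
\]
so \eqref{decay} follows from \eqref{H1} and \eqref{inter}.
\end{proof}

\begin{remark}
For $a\geq0$ one may take $K=0$ and omit Lemma \ref{hardy}. Indeed
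$h_0$ is even and convex in $x$, so $x\cdot\nabla_xh_0\geq0$, and
likewise in $y$. The potential term then has the favorable sign.
\end{remark}

\section{Stability in $L^2$}

We now estimate the difference of two solutions. The next lemma
chooses the exponents. It is the only place where the assumption
$p>1+\frac4n$ is needed.

\begin{lemma}\label{exponents}
There are an admissible pair $(q,r)$ and exponents
$\gamma\in[2n+4,\infty)$ and $\sigma\in(2,2^*)$ such that
\begin{equation}\label{holder}
\frac1{q'}=\frac{p-1}\gamma+\frac1q,\qquad
\frac1{r'}=\frac{p-1}\sigma+\frac1r,
\end{equation}
and, for all $f\in H^1$,
\begin{equation}\label{interp}
\|f\|_\sigma^\gamma\lesssim
\|f\|_{2+4/n}^{2n+4}\,\|f\|_{H^1}^{\gamma-2n-4}.
\end{equation}
\end{lemma}

\begin{proof}
For admissible $(q,r)$, the relations \eqref{holder} say that
$\gamma=\frac{(p-1)q}{q-2}$ and $\sigma=\frac{n(p-1)q}4$. As
$q\downarrow2$ we have $\gamma\to\infty$ and
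$\sigma\to\frac{n(p-1)}2$. This limit lies in $(2,2^*)$ by the
assumption on $p$. Interpolating $L^{2+4/n}$ with $L^2$ or with
$L^{2^*}$ gives
\[
\|f\|_\sigma\lesssim\|f\|_{2+4/n}^\theta\|f\|_{H^1}^{1-\theta},
\]
where $\theta=\theta(\sigma)\in(0,1]$ is continuous on $(2,2^*)$. So
we can fix $q$ close enough to $2$ that $\sigma\in(2,2^*)$ and
$\theta\gamma\geq2n+4$. Since $\|f\|_{2+4/n}\lesssim\|f\|_{H^1}$,
\eqref{interp} follows.
\end{proof}

Fix these exponents, and write
\[
\|u\|_{X(I)}=\|u\|_{L^\gamma_tL^\sigma_x(I)},\qquad
\|u\|_{S(I)}=\|u\|_{L^\infty_tL^2_x(I)}+\|u\|_{L^q_tL^r_x(I)}.
\]
Both norms are finite for any solution on a compact interval, because
$\sigma,r\in(2,2^*)$. From the pointwise bound
$|F(u)-F(\tilde u)|\leq p(|u|^{p-1}+|\tilde u|^{p-1})|u-\tilde u|$
and \eqref{holder} we get
\begin{equation}\label{nonlinear}
\|F(u)-F(\tilde u)\|_{L^{q'}_tL^{r'}_x(I)}
\leq p\big(\|u\|_{X(I)}^{p-1}+\|\tilde u\|_{X(I)}^{p-1}\big)
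\|u-\tilde u\|_{S(I)}.
\end{equation}

\begin{proposition}[Stability]\label{stability}
Let $u,\tilde u$ be solutions on $I$ with
$\|u\|_{X(I)},\|\tilde u\|_{X(I)}\leq A$. Then, for every $t_0\in I$,
\[
\|u-\tilde u\|_{S(I)}\leq C(A)\|u(t_0)-\tilde u(t_0)\|_2.
\]
In particular, two solutions on an interval that agree at one time
are equal.
\end{proposition}

\begin{proof}
The constant will not depend on $I$, so we may assume that $I$ is
compact. On a subinterval $J$ containing a time $t_J$, \eqref{inhom}
and \eqref{nonlinear} give
\[
\|u-\tilde u\|_{S(J)}\leq C\|u(t_J)-\tilde u(t_J)\|_2
+Cp\big(\|u\|_{X(J)}^{p-1}+\|\tilde u\|_{X(J)}^{p-1}\big)
\|u-\tilde u\|_{S(J)}.
\]
As $\gamma<\infty$, we can divide $I$ into at most $C(A)$ intervals
$J$ on which the coefficient of the last norm is at most $\frac12$.
Absorb that term and iterate over these intervals in both directions
from $t_0$. Uniqueness follows by applying the estimate on compact
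subintervals, where the $X$ norms are automatically finite.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We first obtain the solution and its spacetime bound by removing the
truncation. Scattering will then follow from Proposition
\ref{stability} and conservation of energy.

\subsection{Global existence}
The construction is the classical compactness method; compare
\cite[Chapter 3]{Caz} and \cite{OSY}.

\begin{proposition}\label{global}
If $\|u_0\|_{H^1}\leq R$, then \eqref{NLS} has a unique global
solution $u$. It belongs to $C(\R;H^1)$, conserves $M$ and $E$, and
satisfies
\begin{equation}\label{bounds}
\sup_t\|u(t)\|_{H^1}+\|u\|_{X(\R)}\leq C(R).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness is part of Proposition \ref{stability}. By mollification,
choose $\phi_k\in H^2$ with $\|\phi_k\|_{H^1}\leq R$ and
$\phi_k\to u_0$ in $H^1$. Let $v_k$ solve \eqref{trunc} with datum
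$\phi_k$. By \eqref{H1}, the functions $v_k(t)$ are bounded in $H^1$,
uniformly in $k$ and $t$. The equation and the inequalities of Hardy
and Sobolev then bound $\partial_tv_k(t)$ uniformly in $H^{-1}$. The
Arzel\`a--Ascoli theorem provides a subsequence such that
\[
v_k(t)\rightharpoonup u(t)\quad\text{in $H^1$ for every }t\in\R.
\]
The limit is bounded by $C(R)$ in $H^1$ and Lipschitz in $H^{-1}$,
hence continuous in $L^2$.

By Rellich's theorem, $v_k(t)\to u(t)$ in $L^{p+1}_{\rm loc}$. Since
$|g_k(|\zeta|^2)\zeta-F(\zeta)|\leq|\zeta|^{p+1}/k$ for $\zeta\in\C$,
it follows that $g_k(|v_k(t)|^2)v_k(t)\to F(u(t))$ in
$L^1_{\rm loc}$. We may therefore pass to the limit in the time
integral of \eqref{trunc}, tested against
$C_c^\infty(\R^n\setminus\{0\})$. These test functions are dense in
$H^1$, so $u$ is a solution of \eqref{NLS}. By weak lower
semicontinuity of the norm and Fatou's lemma in $t$, the bound
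\eqref{decay} passes to $u$. With \eqref{interp}, this proves
\eqref{bounds}.

For the conservation laws, fix $t$ and pass to a further subsequence
along which $v_k(t)\to u(t)$ almost everywhere. With
$a_0=\min\{a,0\}$, write
\[
2E_k(f)=\int\Big(|\nabla f|^2+\frac{a_0}{|x|^2}|f|^2\Big)
+\int\Big(\Big(V_k-\frac{a_0}{|x|^2}\Big)|f|^2+G_k(|f|^2)\Big).
\]
The first integral is a bounded nonnegative quadratic form on $H^1$,
so it is weakly lower semicontinuous. The second has a nonnegative
integrand, so Fatou's lemma applies to it. Thus
\[
E(u(t))\leq\liminf_kE_k(v_k(t))=\lim_kE_k(\phi_k)=E(u_0),
\]
the last equality holding by dominated convergence and
$\phi_k\to u_0$ in $H^1$. Similarly $M(u(t))\leq M(u_0)$. By
uniqueness, the same construction started from $u(t)$ at time $t$
yields $u$ again. This gives the opposite inequalities, so $M$ and $E$
are conserved.

Finally, $u$ is continuous in $L^{p+1}$, so conservation of energy
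makes $Q(u(t))$ continuous. Together with weak continuity and
\eqref{form}, this gives $u\in C(\R;H^1)$.
\end{proof}

\subsection{Scattering}
Let $u$ be the solution just constructed, and put
$\Phi(t)=e^{itP_a}u(t)$. Since $\overline{u(-t)}$ is also a solution,
it suffices to consider $t\to+\infty$.

\emph{Step 1: convergence in $L^2$.} By \eqref{bounds} and Proposition
\ref{stability} with $\tilde u=0$, we have $\|u\|_{S(\R)}<\infty$.
Then $F(u)\in L^{q'}_tL^{r'}_x(\R\times\R^n)$ by \eqref{nonlinear}.
It follows from \eqref{duhamel} and \eqref{dual} that $\Phi(t)$ has a
limit $u_+$ in $L^2$. As $\Phi(t)$ is bounded in $H^1$, we have
$u_+\in H^1$ and $\Phi(t)\rightharpoonup u_+$ in $H^1$.

\emph{Step 2: no energy is lost.} We claim that
\begin{equation}\label{noloss}
E(u_0)\leq\tfrac12Q(u_+).
\end{equation}
By \eqref{hom} for the admissible pair with spatial exponent $p+1$,
there are times $T_j\to+\infty$ such that
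$\|e^{-iT_jP_a}u_+\|_{p+1}\to0$. Let $u_j$ be the global solution with
\[
u_j(T_j)=e^{-iT_jP_a}u_+.
\]
Conservation of energy gives
\[
E(u_j(0))=\tfrac12Q(u_+)+\tfrac1{p+1}\|e^{-iT_jP_a}u_+\|_{p+1}^{p+1}
\longrightarrow\tfrac12Q(u_+).
\]
The data $u_j(T_j)$ are bounded in $H^1$, so \eqref{bounds} holds for
the $u_j$ uniformly in $j$. Proposition \ref{stability} with $t_0=T_j$
therefore yields, with $C$ independent of $j$,
\[
\|u_j(0)-u_0\|_2\leq C\|u_j(T_j)-u(T_j)\|_2
=C\|u_+-\Phi(T_j)\|_2\longrightarrow0.
\]
Hence $u_j(0)\rightharpoonup u_0$ in $H^1$, and \eqref{noloss} follows
from the weak lower semicontinuity of $E$.

\emph{Step 3: convergence in $H^1$.} For every $t$, \eqref{noloss}
gives
\[
Q(\Phi(t))=Q(u(t))\leq2E(u_0)\leq Q(u_+).
\]
Let $Q(\cdot,\cdot)$ be the sesquilinear form of $Q$. By the weak
convergence in Step 1,
\[
Q(\Phi(t)-u_+)\leq2Q(u_+)-2\Re Q(\Phi(t),u_+)\longrightarrow0.
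\]
Since the linear flow preserves $M$ and $Q$, this and Step 1 show, by
\eqref{form}, that $\|u(t)-e^{-itP_a}u_+\|_{H^1}\to0$. The state $u_+$
is unique because it must be the $L^2$ limit of $\Phi(t)$. Theorem
\ref{thm} is proved. \qed

\end{document}
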